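\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{setup}[definition]{Setup}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Van}{\mathbb{V}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}_{g,n}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Mtil}{\widetilde{\mathcal{M}}_{g,n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
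\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}

\title{A short construction of the N\'eron model\\ of the universal jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes proved that there is a universal base change $\beta\colon\Mtil\to\Mbar$ after which the universal jacobian has a N\'eron model. We give a short proof of this theorem, including the stated properties of $\beta$ and of the model. Locally, $\Mtil$ is the pullback of a single smooth toric scheme. The link between N\'eron models and the combinatorics of dual graphs is proved directly, by restricting divisors to discrete valuation rings. We need neither the classification of vertical Cartier divisors over higher-dimensional bases nor logarithmic geometry.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $g$ and $n$ with $2g-2+n>0$. The jacobians of smooth $n$-pointed curves of genus $g$ form an abelian scheme $J_{g,n}$ over the moduli stack $\M$. Along any one-parameter degeneration this abelian scheme has a N\'eron model, but in general it has none over the stack $\Mbar$ of stable curves \cite{Hol19}. Holmes \cite{Hol21a} found a universal base change $\Mtil\to\Mbar$ which repairs this.

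The purpose of this paper is to prove his theorem from classical facts about Picard schemes and about N\'eron models over traits (spectra of discrete valuation rings). The proof has two parts:
\begin{enumerate}
\item[(1)] the space $\Mtil$ is locally given by a fan, from which its geometric properties can be read off;
\item[(2)] the existence of a N\'eron model is governed by whether vertical divisors over a trait extend over the whole base, and this can be decided by computing only over traits.
\end{enumerate}

\subsection{Statements of main results}

The next two definitions are those of \cite{Hol21a}. Regular stacks are by convention locally noetherian.

\begin{definition}
Let $J$ be an abelian scheme over a dense open substack $U$ of a reduced algebraic stack $S$. A smooth separated group algebraic space $N/S$ extending $J$ is a \emph{N\'eron model} of $J$ if the restriction map $N(T)\to J(T_U)$ is bijective whenever $T\to S$ is smooth and representable by algebraic spaces.
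\end{definition}

A \emph{nodal curve} is a proper flat finitely presented morphism whose geometric fibres are connected curves with only ordinary double points as singularities.

\begin{definition}
Let $C/S$ be a nodal curve, smooth over a dense open $U$, and let $J$ be the jacobian of $C_U$. A morphism of algebraic stacks $T\to S$ is \emph{N\'eron-model-admitting} if $T$ is regular, $T_U$ is dense in $T$, and the pullback of $J$ has a N\'eron model over $T$. It is \emph{universal} if it is terminal in the 2-category of such morphisms.
\end{definition}

A node has an \'etale-local equation $xy=\ell$, where $\ell$ is a function on the base, called the \emph{label} of the node. We say $C/S$ has \emph{normal crossings singularities} if $S$ is regular and, at each geometric point of a smooth cover by a scheme, the family of labels of the nodes is part of a regular system of parameters. This is called `\'etale normal crossings singularities' in \cite{Hol21a}.

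\begin{theorem}\label{thm:main}
Let $S$ be an algebraic stack, and $C/S$ a nodal curve with normal crossings singularities which is smooth over a dense open $U$. Then there is a universal N\'eron-model-admitting morphism $\beta\colon\tilde S\to S$. Moreover:
\begin{enumerate}
\item $\beta$ is representable by algebraic spaces, separated, locally of finite presentation, and an isomorphism over $U$;
\item a map from a trait to $S$ sending the generic point into $U$ lifts uniquely to $\tilde S$;
\item the N\'eron model over $\tilde S$ is of finite type, and its fibrewise identity component is semiabelian.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Over any regular base scheme $\Lambda$, for example $\Spec\Z$, Theorem~\ref{thm:main} applies to the universal curve over $\Mbar$. The resulting stack $\Mtil$ is smooth over $\Lambda$. The map $\beta$ is an isomorphism exactly over the treelike curves, those whose dual graph has no circuits other than loops. It is quasi-compact only when it is an isomorphism, which happens exactly for $g=0$ and for $g=n=1$.
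\end{corollary}

These statements contain \cite[theorem 1.3]{Hol21a} and its general form \cite[theorem 10.2]{Hol21a}. The excellence hypothesis of the latter is not needed.

\subsection{Comparison to earlier proofs}

The proof in \cite{Hol21a} builds $\tilde S$ by glueing affine schemes indexed by `thickness functions', with separate arguments for the glueing, separatedness, regularity, density of $U$, and flatness over $\Lambda$. Here all of these come from Lemmas~\ref{lem:fan} and~\ref{lem:regular}. That proof then invokes the main theorem of \cite{Hol19}, which relates N\'eron models to a condition on the labels called alignment, and which rests on a classification of vertical Cartier divisors over higher-dimensional bases. We prove what is needed of that theorem in Propositions~\ref{prop:necessary} and~\ref{prop:exists}. The classification is replaced by Lemma~\ref{lem:valuation}, a statement about two elements of a function field. This is the main simplification.

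Later, Holmes, Molcho, Orecchia and Poiret \cite{HMOP} and Poiret \cite{Poi} constructed N\'eron models which need not be separated, and determined when they are. Spelier \cite{Spe} identified the universal base change with a moduli stack of log curves, using \cite{HMOP} for the existence of the model and \cite{Hol19} for the necessity of alignment. These works give more general models and modular interpretations, which we do not recover.

Several ideas below are borrowed. Alignment and thickness functions are due to Holmes, and our fan is the toric form of his construction and of Spelier's `$\infty$-rich' condition. Abreu and Pacini \cite{AP} use related fans for enriched curves. Glueing pullbacks of toric varieties by a universal property is the method of \cite{Hol21b}, and traits are used to detect alignment, by way of heights, in \cite{Hol16}. The blowup in Lemma~\ref{lem:resolve} is the standard one, used in \cite[\S3]{dJ} and \cite{Hol21a}. Dividing the Picard space by the closure of its zero section is the method of Raynaud \cite{Ray}, carried to higher dimension in \cite{Hol19}, where the role of \'etaleness of this closure is identified. No result of the papers discussed in this subsection is assumed.

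\subsection{Outline of the paper}

Section~\ref{sec:basic} lists the facts we quote and defines alignment. Sections~\ref{sec:fan} and~\ref{sec:regular} construct $\tilde S$ locally and show that it is regular. Section~\ref{sec:traits} contains two lemmas on traits, from which we deduce in Section~\ref{sec:necessary} that a N\'eron model forces alignment. In Section~\ref{sec:exists} we construct the N\'eron model and prove the main results. Section~\ref{sec:example} gives an example.

\section{Definitions and basic properties}\label{sec:basic}

\subsection{Classical results}

Let $C/S$ be a nodal curve over a locally noetherian scheme. Besides descent for algebraic spaces \cite[Tag 0ADV]{Stacks} and the construction of a toric scheme from a fan, we use the following.

\begin{enumerate}
\item[(F1)] The non-smooth locus $\Sing(C/S)$, defined by the first Fitting ideal of $\Omega_{C/S}$, is finite and unramified over $S$. Near each of its points, $C/S$ is \'etale-locally of the form $xy=\ell$, with $\Sing(C/S)$ given by $x=y=0$ \cite[Tag 0CBY]{Stacks}.

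\item[(F2)] The finite part of the Stein factorisation of a proper flat morphism to $S$ with geometrically reduced fibres is \'etale \cite[X.1.2]{SGA1}.

\item[(F3)] The part $P\subseteq\Pic_{C/S}$ of total degree zero is a smooth group algebraic space. The part $G\subseteq P$ of degree zero on every component of every geometric fibre is open, and is a separated semiabelian scheme of finite type. If $C/S$ has a section, then $P(T)$ is the group of line bundles of total degree zero on $C_T$, modulo $\Pic(T)$ \cite[8.1/4, 9.2/13, 9.4/1]{BLR}.

\item[(F4)] An abelian variety over the generic point of a trait has a N\'eron model. The canonical map to it from a separated semiabelian model is an open immersion \cite[1.4/3, 7.4/3]{BLR}.

\item[(F5)] A noetherian local domain which is not a field is dominated by a discrete valuation ring with the same fraction field \cite[Tag 00PH]{Stacks}.
\end{enumerate}

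The letters $P$ and $G$ keep this meaning throughout. Where $C$ is smooth, both equal the jacobian.

\begin{lemma}\label{lem:local}
Let $T$ be a regular algebraic stack, $U\subseteq T$ a dense open, and $T'\to T$ a smooth cover by a scheme.
\begin{enumerate}
\item A section over $U$ of a separated algebraic space over $T$ has at most one extension to $T$. It has one if its pullback extends to $T'$.
\item N\'eron models are unique up to unique isomorphism and commute with representable smooth base change. If an abelian scheme over $U$ acquires a N\'eron model over $T'$, then it has one over $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of $U$ is schematically dense in anything smooth over $T$. So extensions are unique over $T$ and over $T'\times_TT'$, and an extension over $T'$ descends. This proves (1). The first sentence of (2) follows from the mapping property. It provides a descent datum on the model over $T'$, and the descended space has the mapping property by (1).
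\end{proof}

\subsection{Charts}

Let $\Gamma$ be a connected graph with vertex set $V$ and edge set $E$. For $F\subseteq E$, let $\Gamma_F$ be the graph obtained by contracting all edges \emph{outside} $F$. We view its vertices as subsets of $V$. We write $\Van(-)$ for the closed subscheme cut out by a set of functions. The following description of nearby fibres is well known.

\begin{lemma}\label{lem:chart}
Let $C/S$ be a nodal curve over a locally noetherian scheme. Let $s$ be a geometric point, $\Gamma=(V,E)$ the dual graph of $C_s$, and $C_v$ the component of $C_s$ corresponding to $v\in V$. After replacing $S$ by an affine \'etale neighbourhood of $s$, the following hold.
\begin{enumerate}
\item There are functions $\ell_e$ on $S$ and a decomposition $\Sing(C/S)=\bigsqcup_{e\in E}Z_e$, where $Z_e$ maps isomorphically onto $\Van(\ell_e)$. Along $Z_e$ the curve is \'etale-locally $xy=\ell_e$.
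\item For $F\subseteq E$, the part of $C$ over $S_F=\Van(\ell_e:e\in F)$ is a union of closed subsets $Y_{F,w}$ indexed by the vertices $w$ of $\Gamma_F$, where $Y_{F,w}$ has fibre $\bigcup_{v\in w}C_v$ at $s$.
\item The dual graph at a geometric point $s'$ is $\Gamma_F$, where $F=\{e:\ell_e(s')=0\}$.
\item There are sections $p_v$ through the smooth locus, with $p_v(s)\in C_v$, such that each component of each geometric fibre meets at least one of them.
\end{enumerate}
If $S$ is strictly henselian with closed point $s$, no replacement is needed.
\end{lemma}
\begin{proof}
Suppose first that $S$ is strictly henselian. A finite unramified $S$-scheme is a disjoint union of closed subschemes of $S$, so (F1) gives (1). Hensel's lemma gives sections $p_v$ through smooth points of the $C_v$.

Over $S_F$ the nodes in $F$ have equation $xy=0$, and blowing them up separates the two axes. The result is proper and flat over $S_F$, and its fibres are the normalisations of the fibres of $C$ at these nodes. The connected components of its closed fibre are indexed by the vertices $w$ of $\Gamma_F$. By (F2) it is therefore a disjoint union of curves $C_{F,w}$ with geometrically connected fibres. Each $e\in F$ gives two sections, which lie on the $C_{F,w}$ indexed by the ends of $e$. The section $p_v$ lies on $C_{F,w}$ when $v\in w$.

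For general $S$, these finitely many data spread out from the strict henselisation to an \'etale neighbourhood. Let $Y_{F,w}$ be the image of $C_{F,w}$ in $C$; this gives (2). For $s'$ and $F$ as in (3), the fibres of the $C_{F,w}$ at $s'$ are smooth and connected. They are thus the normalisations of the components of $C_{s'}$, which gives (3) and (4).
\end{proof}

We call such an $S$ a \emph{chart centred at $s$}. Let $\Z^V_0$ be the group of integer vectors with sum zero. On a chart, put $\alpha(d)=\Oc(\sum d_vp_v)\in P(S)$ for $d\in\Z^V_0$. By (4) we have
\begin{equation}\label{eq:cover}
P=\bigcup_{d\in\Z^V_0}\bigl(\alpha(d)+G\bigr).
\end{equation}
In particular, $P$ is then a scheme.

\subsection{Aligned curves}

A \emph{circuit} is a closed path with no repeated edges or vertices. The \emph{blocks} of a graph are the classes of the equivalence relation on edges generated by lying on a common circuit. The labels at a geometric point are elements of the strictly henselian local ring. They are well defined up to units and compatible with base change.

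\begin{definition}
Let $C/T$ be a generically smooth nodal curve over a regular scheme. For a geometric point $t$, write $(A,\m)$ for the strictly henselian local ring. We say that $C/T$ is
\begin{enumerate}
\item \emph{aligned} if, for every $t$ and every block $B$ of the dual graph at $t$, the divisors $\dv(\ell_e)$ on $\Spec A$ with $e\in B$ are rational multiples of one another;
\item \emph{strongly aligned} if, for every $t$ and $B$, there is an $a_B\in\m\setminus\m^2$ such that each $\ell_e$ with $e\in B$ is a unit times a power of $a_B$.
\end{enumerate}
\end{definition}

The first condition is that of \cite{Hol19}. Variants of the second appear in \cite{Hol21a,Poi}.

\section{Construction of the universal base change}\label{sec:fan}

Fix a connected graph $\Gamma=(V,E)$.

\begin{definition}
Let $m\in\Z_{\ge0}^E$ have support $F$, and let $B_1,\dots,B_r$ be the blocks of $\Gamma_F$. Write $m|_{B_i}$ for the vector which agrees with $m$ on $B_i$ and is zero elsewhere. We define $\sigma_m\subseteq\mathbb{R}^E_{\ge0}$ to be the cone spanned by $m|_{B_1},\dots,m|_{B_r}$.
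\end{definition}

\begin{lemma}\label{lem:fan}
The cones $\sigma_m$ form a (possibly infinite) fan, and each is spanned by part of a basis of $\Z^E$.
\end{lemma}
\begin{proof}
Primitive vectors with disjoint supports are part of a basis, which gives the second claim.

Contracting a block $B$ of a graph leaves the other blocks unchanged. Indeed, the group of 1-cycles is spanned by circuits, so it is the direct sum of the groups of cycles supported on the individual blocks. Contracting $B$ deletes the coordinates in $B$, and so removes one summand. As circuits are the minimal supports of non-zero cycles, the new circuits are exactly the old ones outside $B$.

Consequently, for any integer point $m'\in\sigma_m$, the smallest face of $\sigma_m$ containing $m'$ is $\sigma_{m'}$. In particular our set of cones is closed under taking faces. Given two of the cones $\sigma$ and $\tau$, choose an integer point $m$ in the relative interior of $\sigma\cap\tau$. Then $\sigma_m$ is a face of both. Any face of $\sigma$ containing $m$ contains $\sigma\cap\tau$, so $\sigma\cap\tau=\sigma_m$.
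\end{proof}

Let $X_\Gamma$ be the toric scheme over $\Z$ of this fan, with affine opens $X_\sigma=\Spec\Z[\sigma^\vee\cap\Z^E]$. It is separated and smooth over $\Z$; see \cite[\S1.4, \S2.1]{Ful}, whose arguments work over $\Z$ and involve at most two cones at a time. As the fan lies in the positive orthant, there is a map $X_\Gamma\to\Aff^E=\Spec\Z[x_e:e\in E]$, which is an isomorphism over $\Gm^E$.

\begin{setup}\label{setup:chart}
Let $C/S$ be a nodal curve, smooth over a dense open $U$, and suppose that $S$ is a chart with graph $\Gamma$. The functions $\ell_e$ give a map $S\to\Aff^E$, and we put
\[
\tilde S=S\times_{\Aff^E}X_\Gamma .
\]
The projection $\beta\colon\tilde S\to S$ is separated and locally of finite presentation. It is an isomorphism over the locus where all $\ell_e$ are invertible, and this locus contains $U$.
\end{setup}

\begin{lemma}\label{lem:lift}
In Setup~\ref{setup:chart}, let $f\colon T\to S$ be a map from a regular scheme such that $T_U$ is dense and $C_T$ is aligned. Then $f$ factors uniquely through $\tilde S$.
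\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(1) and local finite presentation, it suffices to find a factorisation over the strictly henselian local ring $A$ at each geometric point $t$ of $T$. The dual graph at $t$ is $\Gamma_F$, where $F$ indexes the $\ell_e$ which are not units in $A$. Let $B_1,\dots,B_r$ be its blocks. Alignment gives positive integers $m_e$ and effective $\Q$-divisors $\Delta_i$ on $\Spec A$ with $\dv(\ell_e)=m_e\Delta_i$ for $e\in B_i$. Put $m_e=0$ for $e\notin F$. For $n\in\sigma_m^\vee\cap\Z^E$ we have
\[
\dv\Bigl(\prod_e\ell_e^{n_e}\Bigr)=\sum_i\langle n,m|_{B_i}\rangle\,\Delta_i\ \ge\ 0,
\]
so $\prod_e\ell_e^{n_e}$ lies in $A$. These elements define a map $\Spec A\to X_{\sigma_m}$ over $\Aff^E$.
\end{proof}

\section{Regularity}\label{sec:regular}

\begin{lemma}\label{lem:regular}
In Setup~\ref{setup:chart}, suppose that $C/S$ has normal crossings singularities. Then $\tilde S$ is regular, $U$ is dense in $\tilde S$, and $C_{\tilde S}$ is strongly aligned.
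\end{lemma}
\begin{proof}
Let $z$ be a geometric point of $\tilde S$, and let $\sigma=\sigma_m$ be the smallest cone such that $z$ maps into $X_\sigma$. Let $F$ be the support of $m$, let $B_1,\dots,B_r$ be the blocks of $\Gamma_F$, and let $\rho_i$ be the primitive vector on the ray through $m|_{B_i}$. Completing the $\rho_i$ to a basis of $\Z^F$ gives
\[
X_\sigma=X'\times\Gm^{E\setminus F},\qquad X'=\Spec\Z[a_1,\dots,a_r]\times\Gm^{\#F-r}.
\]
Here the $x_e$ with $e\notin F$ are the coordinates on $\Gm^{E\setminus F}$, and for $e\in B_i$ we have $x_e=u_ea_i^{\rho_i(e)}$ with $u_e$ a unit on $X'$. All the $a_i$ vanish at $z$, by minimality of $\sigma$. Hence $\ell_e(z)=0$ exactly when $e\in F$, and the dual graph at $z$ is $\Gamma_F$.

Near $z$, the scheme $\tilde S$ is cut out in the regular scheme $S\times X'$ by the functions
\[
g_e=\ell_e-u_ea_i^{\rho_i(e)}\qquad(e\in B_i,\ 1\le i\le r).
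\]
By the normal crossings hypothesis, the $\ell_e$ for $e\in F$ together with the $a_i$ are part of a regular system of parameters of $S\times X'$ at $z$. The $g_e$ together with the $a_i$ are equally many and generate the same ideal, so they too are part of such a system. Thus $\tilde S$ is regular at $z$, and the $a_i$ are part of a regular system of parameters on $\tilde S$.

In particular each $\ell_e$ is non-zero in the local ring at $z$. So the locus where all $\ell_e$ are invertible is dense in $\tilde S$, and $U$ is dense in that locus. Finally, the equations $\ell_e=u_ea_i^{\rho_i(e)}$ say that the curve is strongly aligned.
\end{proof}

\section{Vertical divisors over traits}\label{sec:traits}

\begin{setup}\label{setup:local}
Let $(A,\m)$ be a strictly henselian regular local ring which is not a field, with fraction field $Q$. Let $C/\Spec A$ be a nodal curve with smooth generic fibre, and keep the notation of Lemma~\ref{lem:chart}. A \emph{test valuation} is a surjective valuation $\nu\colon Q^\times\to\Z$ whose ring $R$ dominates $A$; these exist by (F5). The curve $C_R$ is normal, and has the same generic fibre and the same dual graph $\Gamma$ as $C$. A divisor on $C$ or $C_R$ is \emph{vertical} if it is zero on the generic fibre.
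\end{setup}

\begin{lemma}\label{lem:valuation}
Let $\ell\in\m$ be non-zero and let $b\in Q^\times$. If $\nu(\ell)$ divides $\nu(b)$ for every test valuation $\nu$, then $b=u\ell^n$ for some $u\in A^\times$ and $n\in\Z$.
\end{lemma}
\begin{proof}
The ring $A$ is factorial. For each prime $p$ occurring in $\ell$ or $b$, consider the ratio $\ord_p(b)/\ord_p(\ell)\in\Q\cup\{\pm\infty\}$. At least one ratio is finite, as $\ell$ is not a unit. If all have the same value $n$, then $n=\nu(b)/\nu(\ell)$ for any test valuation, so $n$ is an integer and we are done.

Otherwise, choose a non-integral rational number $i/j$, with $j>0$, strictly between two of the ratios. Then $z=b^j/\ell^i$ has both a zero and a pole, so $z=f/g$ with $f,g\in\m$ coprime. By Gauss's lemma $A[z]=A[Z]/(gZ-f)$, whence $A[z]/\m A[z]=(A/\m)[Z]$. So $\m A[z]$ is a prime ideal not containing $z$.\footnote{This step is a case of the classical `$u,u^{-1}$ lemma' of commutative algebra.} Applying (F5) to the localisation at this prime gives a test valuation with $\nu(z)=0$. Then $\nu(b)/\nu(\ell)=i/j$, contrary to the hypothesis.
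\end{proof}

Fix a test valuation $\nu$ with ring $R$. For $\phi\colon V\to\Z$, let $D_\phi$ be the Weil divisor $\sum_v\phi(v)C_v$ on $C_R$. We call $\phi$ \emph{admissible} if $\nu(\ell_e)$ divides $\phi(w)-\phi(v)$ for every edge $e$ with ends $v$ and $w$. The next lemma is standard; compare \cite{Ore}.

\begin{lemma}\label{lem:trait}\leavevmode
\begin{enumerate}
\item $D_\phi$ is Cartier if and only if $\phi$ is admissible.
\item The map $\phi\mapsto\Oc(D_\phi)$ identifies the admissible functions modulo constants with $\ker(P(R)\to P(Q))$.
\item The multidegrees of the elements of this kernel form a subgroup of finite index in $\Z^V_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only the nodes matter. \'Etale-locally at the node $e$ the curve is $xy=\pi^m$, with $\pi$ a uniformiser and $m=\nu(\ell_e)$. Its branches $X=\Van(x,\pi)$ and $Y=\Van(y,\pi)$ satisfy $X+Y=\dv(\pi)$ and $mX=\dv(x)$. After subtracting a multiple of $\dv(\pi)$ and perhaps exchanging the branches, $D_\phi$ becomes $jX$ with $j=|\phi(w)-\phi(v)|$. This is principal if $m$ divides $j$. Conversely, suppose that $m\ge2$ and $jX=\dv(f)$ near the node. Then $f^m$ is a unit times $x^j$, and evaluating at the section $(x,y)=(\pi,\pi^{m-1})$ shows that $m$ divides $j$.

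(2) A line bundle is trivial on the generic fibre exactly when it comes from a vertical Cartier divisor. The principal vertical divisors are the divisors of elements of $H^0(C_Q,\Oc)^\times=Q^\times$, that is, the multiples of the closed fibre.

(3) By (2) the kernel has rank $\#V-1$. It meets $G(R)$ trivially, because $G$ is separated. So the multidegree embeds it in $\Z^V_0$, which has the same rank.
\end{proof}

\section{N\'eron models force alignment}\label{sec:necessary}

\begin{proposition}\label{prop:necessary}
Let $C/T$ be a nodal curve over a regular scheme, smooth over a dense open $U$. If the jacobian $J$ of $C_U$ has a N\'eron model $N/T$, then $C/T$ is aligned.
\end{proposition}
\begin{proof}
Since $P$ is smooth, the identity of $J$ extends to a map $h\colon P\to N$. This is a homomorphism because it is one over $U$. Now pull everything back to the strictly henselian local ring $A$ at a geometric point. If $A$ is a field the curve is smooth, so we may assume we are in Setup~\ref{setup:local}. Fix a test valuation $\nu$ with ring $R$, and put $m_e=\nu(\ell_e)$.

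\emph{Step 1: $h$ is \'etale.} Let $N'/R$ be the N\'eron model of $J_Q$. As $N_R$ is smooth, we obtain maps $G_R\to N_R\to N'$, and the composite is an open immersion by (F4). The differential of $h$ along the zero section is therefore injective modulo $\m$. It is a map between free $A$-modules of rank $\dim J_Q$, so it is an isomorphism. As $h$ is a homomorphism of smooth group spaces, it is \'etale.

\emph{Step 2: vertical divisors extend.} Let $\phi$ be admissible for $\nu$. The point $\Oc(D_\phi)\in P(R)$ is generically zero, so it lies in $\ker h$ because $N$ is separated. Now $\ker h$ is \'etale over the strictly henselian ring $A$, and $R$ dominates $A$, so every $R$-point of $\ker h$ comes from an $A$-point. That $A$-point is generically zero, since $h_Q$ is an isomorphism. It is thus $\Oc(D)$ for a vertical Cartier divisor $D$ on $C$. By Lemma~\ref{lem:trait}(2), $D_R=D_{\phi+c}$ for a constant $c$.

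\emph{Step 3: comparing all traits.} Write $p_v^*D=\dv(b_v)$ with $b_v\in Q^\times$. For \emph{any} test valuation $\nu'$ with ring $R'$, the multiplicity of $C_v$ in the Cartier divisor $D_{R'}$ is $\nu'(b_v)$. If $e$ is an edge from $v$ to $w$, then Lemma~\ref{lem:trait}(1) shows that $\nu'(\ell_e)$ divides $\nu'(b_w/b_v)$. By Lemma~\ref{lem:valuation}, $b_w/b_v$ is a unit times a power of $\ell_e$. Applying $\nu$ determines the exponent:
\begin{equation}\label{eq:slope}
\dv(b_w)-\dv(b_v)=\frac{\phi(w)-\phi(v)}{m_e}\,\dv(\ell_e).
\end{equation}

Let $e$ and $e'$ be distinct edges of a circuit which meet at a vertex $v$. Take $\phi$ to be $\prod_{f\in E}m_f$ at $v$ and zero elsewhere; this is admissible. Summing \eqref{eq:slope} around the circuit gives $\dv(\ell_e)/m_e=\dv(\ell_{e'})/m_{e'}$. So $\dv(\ell_e)/m_e$ is constant on each circuit, and hence on each block.
\end{proof}

\section{Existence of N\'eron models}\label{sec:exists}

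\subsection{Resolving singularities}

\begin{lemma}\label{lem:resolve}
Let $C/T$ be a strongly aligned curve over a regular noetherian scheme, smooth over a dense open $U$. Then $C_U$ extends to a strongly aligned curve over $T$ all of whose labels lie in $\m\setminus\m^2$. The total space of this curve is regular.
\end{lemma}
\begin{proof}
Each node is \'etale-locally $xy=a^m$ with $a\in\m\setminus\m^2$. The exponents $m$ are bounded by the order of nilpotence of the nilradical of $\Sing(C/T)$. Blow up the closed set where $\Sing(C/T)$ is non-reduced, with its reduced structure. Over a strictly henselian local ring of $T$, this blows up the ideal $(x,y,a)$ at each node with $m\ge2$. The three affine patches are the relative plane curves
\[
x\cdot\frac ax=a,\qquad \frac xa\cdot\frac ya=a^{m-2},\qquad \frac ay\cdot y=a .
\]
So the result is a nodal curve, and the edge labelled $a^m$ has become a path labelled $a,a^{m-2},a$, with no middle edge if $m=2$. Such a subdivision preserves strong alignment, and the largest exponent drops. After finitely many steps all nodes have the form $xy=a$ with $a\notin\m^2$, and so are regular points.
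\end{proof}

\subsection{The N\'eron model of a strongly aligned curve}

\begin{proposition}\label{prop:exists}
Let $C/T$ be a strongly aligned curve over a regular scheme, smooth over a dense open $U$. Then the jacobian $J$ of $C_U$ has a N\'eron model over $T$. It is of finite type, and its fibrewise identity component is semiabelian.
\end{proposition}
\begin{proof}
The statement is \'etale-local on $T$ by Lemma~\ref{lem:local}. We may therefore replace $C$ by the regular curve of Lemma~\ref{lem:resolve}, and then assume that $T$ is a chart centred at a given geometric point $t$. Let $K\subseteq P$ be the schematic closure of the zero section of $J$. Its formation commutes with flat base change, and $K_U$ is the zero section. Since $G$ is open in $P$ and separated, $K\cap G$ is the zero section of $G$.

\emph{Step 1: $K$ is \'etale over $T$.} Let $z\in K$ be a point not lying over $U$. For this step we pass to the strict henselisation at the image of $z$, and use Setup~\ref{setup:local}. Then $K$ is integral with function field $Q$, so by (F5) its local ring at $z$ is dominated by the ring $R$ of a test valuation $\nu$. This gives a point of $\ker(P(R)\to P(Q))$ which specialises to $z$. By Lemma~\ref{lem:trait} it is $\Oc(D_\phi)$ for an admissible $\phi$. We will extend it to an $A$-point.

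Let $B$ be a block. All its labels are equal to $a_B$ up to units; put $m_B=\nu(a_B)$. To an edge from $v$ to $v'$, assign the integer $(\phi(v')-\phi(v))/m_B$ if the edge is in $B$, and zero otherwise. These integers sum to zero around every circuit, since a circuit is contained in $B$ or disjoint from it. They are therefore the differences of a function $\psi_B\colon V\to\Z$. This function is constant on each vertex $w\subseteq V$ of $\Gamma_B$, and $\phi-\sum_Bm_B\psi_B$ is constant on $V$.

Let $D_{B,w}$ be the part of the Weil divisor $\dv(a_B)$ on $C$ which is supported in the set $Y_{B,w}$ of Lemma~\ref{lem:chart}(2). It is vertical, and it is Cartier because $C$ is regular. Near the generic point of $C_v$ it equals $\dv(a_B)$ if $v\in w$, and is zero otherwise. Its pullback to $C_R$ is thus $m_B\sum_{v\in w}C_v$. Hence
\[
\kappa=\Oc\Bigl(\sum_{B,w}\psi_B(w)\,D_{B,w}\Bigr)\in P(A)
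\]
restricts to $\Oc(D_\phi)$, and so passes through $z$. As $\kappa$ is generically zero, translation by $\kappa$ preserves $K$. The open neighbourhood $K\cap(\kappa+G)$ of $z$ in $K$ is therefore a translate of $K\cap G$, and maps isomorphically to the base.

\emph{Step 2: the quotient.} By Step 1, $K\times_TK$ is reduced and its part over $U$ is dense. So subtraction maps it into $K$, and $K$ is a closed \'etale subgroup of $P$. It follows that $N=P/K$ is a smooth separated group algebraic space, with $N_U=J$. The map $G\to N$ is \'etale with trivial kernel, and so is an open immersion. As $G$ has connected fibres, it is the fibrewise identity component of $N$.

\emph{Step 3: the mapping property.} By Lemma~\ref{lem:local}(1) it suffices to extend a map $T'_U\to J$ when $T'$ is an affine scheme smooth over $T$. By (F3) such a map is given by a line bundle on the part of $C_{T'}$ over $U$. The scheme $C_{T'}$ is smooth over $C$, hence regular, so the line bundle extends to it. The extension has total degree zero because $T'_U$ is dense, and it gives the required map $T'\to P\to N$.

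\emph{Step 4: finite type.} We may assume $t$ is not in $U$. By Lemma~\ref{lem:trait}(3), the multidegrees of the geometric points of $K$ over $t$ include a subgroup $L\subseteq\Z^V_0$ of finite index. For $d\in L$, the image in $N$ of the section $\alpha(d)$ lies in the open subgroup $G$ at $t$. After shrinking $T$ this holds everywhere for $d$ in a basis of $L$, and hence for all $d\in L$. By \eqref{eq:cover}, $N$ is then covered by translates of $G$ indexed by the finite group $\Z^V_0/L$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $S$ is a chart, and define $\tilde S$ as in Setup~\ref{setup:chart}, so that (1) holds. By Lemma~\ref{lem:regular} and Proposition~\ref{prop:exists}, $\beta$ is N\'eron-model-admitting and (3) holds. Let $T\to S$ be any N\'eron-model-admitting morphism. To show that it factors uniquely through $\beta$, we may assume by Lemma~\ref{lem:local} that $T$ is a scheme. Then $C_T$ is aligned by Proposition~\ref{prop:necessary}, and Lemma~\ref{lem:lift} applies. Since $\beta$ is representable, factorisations have no non-trivial automorphisms. So $\beta$ is terminal.

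In general, choose a smooth cover $S'\to S$ by a disjoint union of charts, and let $\tilde S'\to S'$ be the universal morphism just constructed. By Lemma~\ref{lem:local}(2), its pullback along a representable smooth morphism is N\'eron-model-admitting, and so is again universal by the universal property of the fibre product. The two pullbacks to $S'\times_SS'$ are therefore uniquely isomorphic, and uniqueness gives the cocycle condition. Hence $\tilde S'$ descends to an algebraic space $\tilde S$ over $S$. By Lemma~\ref{lem:local}, $\tilde S\to S$ is N\'eron-model-admitting and universal. Properties (1) and (3) can be checked over $S'$. Finally, a map from a trait as in (2) is N\'eron-model-admitting by (F4), and so lifts uniquely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The stack $\Mbar$ is smooth over $\Lambda$, and the labels of a stable curve are part of a system of coordinates on its universal deformation space \cite[\S1]{DM}, \cite[theorem 2.7]{Knu}. So $\Mbar$ has an \'etale cover by charts $S$ for which $S\to\Aff^E\times\Lambda$ is smooth. It follows that the universal curve has normal crossings singularities. It also follows that $\tilde S$ is smooth over $X_\Gamma\times\Lambda$, and hence over $\Lambda$.

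Let $s$ be the centre of a chart. If $C_s$ is treelike then every block of $\Gamma$ is a single edge, so the whole orthant is a cone of the fan, and $X_\Gamma=\Aff^E$. Otherwise there are infinitely many distinct cones $\sigma_m$ with $m$ of support $E$. Each of the corresponding opens $X_{\sigma_m}$ meets the fibre of $X_\Gamma$ over the origin. They cover this fibre, and are disjoint in it because a proper face has smaller support. So $\beta^{-1}(s)$ is not quasi-compact.

All stable curves are treelike if $g=0$ or $g=n=1$. In the other cases, two suitably marked rational curves meeting in $g+1$ points form a stable curve which is not treelike.
\end{proof}

\section{A worked example}\label{sec:example}

Let $S=\Spec\mathbb{C}[[x_1,x_2]]$ be the deformation space of two rational curves meeting in two points, with one marking on each. The graph $\Gamma$ is a 2-gon with labels $x_1$ and $x_2$. For the $\m$-adic valuation, the function $\phi=(1,0)$ is admissible. If there were a N\'eron model over $S$, then \eqref{eq:slope} would give $\dv(x_1)=\dv(x_2)$, which is false.

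The fan of $\Gamma$ consists of the origin and all rational rays in the closed positive quadrant. For the ray through $(2,3)$, the open set $X_\sigma$ is $\Spec\Z[a,u^{\pm1}]$, with
\[
x_1=ua^2,\qquad x_2=u^2a^3 .
\]
On the corresponding open subset of $\tilde S$, Lemma~\ref{lem:resolve} replaces the fibres over $a=0$ by 5-gons with all labels equal to $a$. The geometric fibres of the N\'eron model there are extensions of $\Z/5\Z$ by $\Gm$. In the same way, the ray through a primitive vector $(m_1,m_2)$ gives a boundary divisor along which the component group is cyclic of order $m_1+m_2$.

\end{document}
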